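# Posterior contraction for the infinite hidden Markov model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infinite hidden Markov model places a hierarchical Dirichlet process prior on a transition matrix with countably many states. It is widely used, but to our knowledge its posterior distribution has not been shown to be consistent. We prove two contraction theorems for the unmodified prior with arbitrary fixed concentration parameters. The first is an oracle inequality for the predictive densities of a posterior draw, valid for every data-generating process. On a finite alphabet, it shows that the posterior does as well as the best sparse finite-state approximation of the truth, up to logarithmic factors. The second concerns data from a finite-state hidden Markov model: every finite-dimensional stationary marginal contracts in $L_1$ at rate $n^{-1/2+\epsilon}$, for all $\epsilon>0$. No mixing condition is imposed on the fitted chains. Both results rest on an extension to latent paths of the approach to consistency through sums of square roots of prior probabilities.

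## 1. Introduction

Hidden Markov models (HMMs) describe time series driven by unobserved regimes, and are standard tools in speech processing, genomics and econometrics. A Markov chain $(Z_t)$ moves according to a matrix $(\pi_{jk})$, and the observation $Y_t$ has density $f_{\phi_j}$ when $Z_t=j$. If the chain starts from $\beta$, the likelihood is
$$
p_\theta(y_{1:n})=\sum_{z_1,\dots,z_n}\beta_{z_1}\prod_{t=1}^{n-1}\pi_{z_tz_{t+1}}\prod_{t=1}^nf_{\phi_{z_t}}(y_t).
$$
The number of regimes is seldom known. The infinite HMM of Beal, Ghahramani and Rasmussen (2002), formulated by Teh et al. (2006) through the hierarchical Dirichlet process, avoids fixing it. There are countably many states, and the data determine how many are visited. See Van Gael et al. (2008) and Fox et al. (2011) for algorithms, variants and applications.

Frequentist theory has concentrated on finitely many states. The closest work is Gassiat and Rousseau (2014). For $k$ states and $d$-dimensional emission parameters, they obtain the rate $\sqrt{\log n/n}$ for the $L_1$-distance between stationary marginals, multiplied by a mixing coefficient of the fitted chain. They remove this weight when the Dirichlet parameters of a row add up to more than $k(k-1+d)$, or when the prior density vanishes exponentially at the boundary. Vernet (2015) treats nonparametric emissions with a known number of states, and Chen, Fuh and Kao (2024) treat marginal likelihoods. Both bound the transition probabilities away from zero. Nguyen (2016) studies the hierarchical Dirichlet process for exchangeable groups of data.

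These results do not cover the infinite HMM. Its Doeblin coefficient $\sum_k\inf_j\pi_{jk}$ is zero almost surely (a.s.). Moreover, the prior gives substantial mass to chains with nearly absorbing sets of states. Such a set may be barely visited in the sample and still dominate the stationary law.

In this paper we establish consistency, with rates, for the infinite HMM. The starting point is the square root approach of Walker (2004), in the form used for mixed logit models by De Blasi, James and Lau (2010). They cover the parameter space by cells, bound the posterior by a sum of square roots, and control each term by successive conditional expectations. Summability follows from a tail condition on the prior predictive distribution. This argument does not call for a test, so we can apply it to chains that do not mix. It gives our oracle inequality. Applied to long blocks, it also shows that the fitted chain can be restarted at little cost in likelihood. We use this to exclude traps created at the end of the sample, and then control the stationary law through spanning trees.

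Section 2 presents the model, the results and some examples. Section 3 recalls the latent structure of the posterior. Sections 4 and 5 contain the proofs.

## 2. Bayesian infinite hidden Markov models

Let $\{f_\phi:\phi\in\Phi\}$ be a jointly measurable family of densities with respect to a $\sigma$-finite measure on $\mathcal Y$. Write $\mathrm{GEM}(a)$ for the law of stick-breaking weights built from independent $\mathrm{beta}(1,a)$ variables. For fixed $\alpha,\gamma>0$, the model is
$$
\begin{aligned}
Y_t\mid Z,\theta&\overset{\rm ind}{\sim}f_{\phi_{Z_t}},\\
Z_1\mid\theta&\sim\beta,\qquad Z_{t+1}\mid Z_{1:t},\theta\sim\pi_{Z_t},\\
\pi_j\mid\beta&\overset{\rm iid}{\sim}\mathrm{DP}(\alpha\beta),\qquad \beta\sim\mathrm{GEM}(\gamma),\qquad \phi_j\overset{\rm iid}{\sim}H,
\end{aligned}\tag{1}
$$
where $\theta=(\beta,(\pi_j),(\phi_j))$. Thus $H$ is the prior predictive distribution of an emission parameter. We denote the prior by $\Pi$, the posterior given $Y_{1:n}$ by $\Pi_n$, and the marginal density by $m=\int p_\theta\,\Pi(d\theta)$.

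The chain is a.s. irreducible. It is also a.s. positive recurrent, as the proof of Lemma 5 will show. Let $\nu_\theta$ be its stationary law, and let $p_\theta^{(\ell)}$ be the density of $\ell$ consecutive observations when the chain starts from $\nu_\theta$.

### 2.1. Posterior contraction

Suppose the data follow a law $P_0$ with finite-dimensional densities $p_0$. Put $h(p,q)=1-\int\sqrt{pq}$ and define
$$
D_n(\theta)=\sum_{t=1}^nh\big(p_\theta(\cdot\mid Y_{1:t-1}),\,p_0(\cdot\mid Y_{1:t-1})\big),\qquad
\rho_n=E_0\log\frac{p_0(Y_{1:n})}{m(Y_{1:n})}.
$$
Then $D_n/n$ is an average squared Hellinger distance between predictive densities, and $\rho_n$ is the redundancy of the Bayes mixture. We use two conditions, in which $A$ is a constant and $n\ge2$ is arbitrary.

**(i)** There are a countable partition $(\Phi_{n,c})_c$ of $\Phi$ and functions $\bar f_{n,c}$, with $f_\phi\le\bar f_{n,c}$ for $\phi\in\Phi_{n,c}$, such that
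$$
\int\bar f_{n,c}\le1+\frac1n,\qquad\sum_c\sqrt{H(\Phi_{n,c})}\le n^A .
$$

**(ii)** $P_0$ is a finite-state HMM with emission densities in the family, and each of its emission parameters $\phi^0$ satisfies $H\{\phi:\mathrm{KL}(f_{\phi^0},f_\phi)\le2/n\}\ge n^{-A}$.

**Theorem 1.** *Under* (i), *there is a constant $C=C(\alpha,\gamma,A)$ such that, for every $n\ge3$ and every $P_0$ with $\rho_n<\infty$,*
$$
E_0\int D_n(\theta)\,\Pi_n(d\theta)\le C(\rho_n+\log n)\log^2n .
$$

For a finite-state HMM $\vartheta$, let $s(\vartheta)$ be its number of nonzero transition probabilities.

**Corollary 1.** (a) *If $\mathcal Y$ is finite and $H$ is a Dirichlet distribution on its probability simplex, then for every $P_0$ and $n\ge3$,*
$$
E_0\int D_n\,d\Pi_n\le C\log^2n\;\inf_\vartheta\big\{\mathrm{KL}(P_0^n,P_\vartheta^n)+s(\vartheta)\log n\big\}.
$$
(b) *Under* (i) *and* (ii), $E_0\int D_n\,d\Pi_n=O(\log^3n)$.

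The chain rule identifies $\rho_n$ with the cumulative Kullback–Leibler risk of the Bayes predictive density. Theorem 1 transfers this bound from the Bayes mixture to individual posterior draws. The next theorem uses the loss of Gassiat and Rousseau (2014), without the mixing weight.

**Theorem 2.** *Assume* (i) *and* (ii), *and suppose that the true hidden chain is stationary, irreducible and aperiodic. Then, for every $\ell\ge1$ and $\epsilon>0$,*
$$
E_0\,\Pi_n\big\{\theta:\|p^{(\ell)}_\theta-p_0^{(\ell)}\|_1>n^{-1/2+\epsilon}\big\}\to0 .
$$

The exponent $1/2$ is that of a regular parametric model. The true transition matrix may contain zeros, and its emission densities need not be distinct.

We do not claim that the logarithmic factors are sharp. Theorem 1 gives consistency when $\rho_n=o(n/\log^2n)$, which leaves out very slowly approximable ergodic sources, and Theorem 2 is proved only for finite-state truths. Sticky variants and priors on $(\alpha,\gamma)$ are not treated.

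### 2.2. Illustration

On an alphabet of size $J$, condition (i) holds for every $H$: take cubes of side $1/(nJ)$.

For normal emissions on $\mathbb R^d$ with known covariance, take cubes of side $c/n$. By the Cauchy–Schwarz inequality, (i) holds if $H$ has a moment of some order greater than $d$. This is the counterpart of the moment condition in De Blasi, James and Lau (2010).

For univariate normal emissions with a normal–inverse-gamma $H$ centred at $\mu_0$, put $\varepsilon=c/n$ and use the cells
$$
i\varepsilon\le\log\sigma<(i+1)\varepsilon,\qquad j\varepsilon\le(\mu-\mu_0)e^{-i\varepsilon}<(j+1)\varepsilon .
$$
Their envelopes have integral $1+O(\varepsilon)$, and their probabilities are at most $C\varepsilon^2e^{-c'(|i|+|j|)\varepsilon}$. Hence (i) holds for all hyperparameters. In both normal examples, (ii) holds if $H$ has a density bounded below near the true parameters.

Corollary 1(a) applies to processes with infinite memory. Suppose $P_0$ is stationary, with conditional probabilities that are bounded below and change by $O(e^{-cu})$ when two pasts share their last $u$ symbols. A Markov chain of order $u$ has $s\le J^{u+1}$ and divergence $O(ne^{-2cu}+u)$. Optimizing over $u$ bounds the posterior risk for $D_n/n$ by a multiple of $n^{-2c/(2c+\log J)}\log^3n$.

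Next, let $P_0$ be any binary renewal process. Take as state the time since the last renewal, capped at $k=\lceil\sqrt n\rceil$. Use the true hazards below the cap and the hazard $1/n$ at the cap, and start at $0$ or $k$ with equal probabilities. At most $n/k$ gaps exceed $k$, so $p_\vartheta\ge p_0\,n^{-n/k-1}/8$, while $s\le2k+2$. The risk is therefore $O(n^{-1/2}\log^3n)$, uniformly over all renewal processes. For comparison, the minimax redundancy per symbol of this class has order $n^{-1/2}$ (Csiszár and Shields (1996)).

Finally, for normal emissions with known covariance, Theorem 2 also recovers the dynamics. The density $p_\theta^{(2)}$ is a normal convolution of
$$
G_\theta=\sum_{j,k}\nu_\theta(j)\pi_{jk}\,\delta_{(\phi_j,\phi_k)} .
$$
By Lévy's continuity theorem, $L_1$-convergence of the convolutions implies weak convergence of $G_\theta$. Thus, if the true means are distinct, grouping the fitted states by the nearest true mean gives consistent transition probabilities.

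## 3. Latent structure of the posterior

Write $\pi_j=\sum_lw_{jl}\delta_{\kappa_{jl}}$, where the $w_j$ are independent $\mathrm{GEM}(\alpha)$ sequences and the $\kappa_{jl}$ are i.i.d. from $\beta$ (Sethuraman (1994)). On leaving $j$, the chain picks $l$ with probability $w_{jl}$ and moves to $\kappa_{jl}$. A pair $(j,l)$ that has been picked is a *table*, and $\kappa_{jl}$ is its *dish*. We count $Z_1$ as the dish of one further table.

Let $T_t$ be the number of tables that generate $Z_{1:t}$. Let $V_t$ be the set of visited states, $K_t=|V_t|$, and let $N_{jk}$ count the transitions from $j$ to $k$. The *seating* records which table is used at each step and which tables share a dish, but not the labels of the dishes. The following facts underlie the Gibbs samplers of Teh et al. (2006).

**(F1)** Given $\beta$, the dishes of successive new tables are i.i.d. from $\beta$.

**(F2)** Given $Y_{1:t}$ and the seating, with $e_j\ge1$ tables serving $j\in V_t$, the vector $((\beta_j)_{j\in V_t},\beta(V_t^c))$ is Dirichlet with parameters $((e_j),\gamma)$. The remaining weights, normalized, are $\mathrm{GEM}(\gamma)$ up to their order.

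**(F3)** Given $\beta$, $Z_{1:t}$ and $Y_{1:t}$, the rows are independent, with $\pi_j\sim\mathrm{DP}(\alpha\beta+\sum_kN_{jk}\delta_k)$.

Let $\mathbf M$ be the joint law of all these variables and the data under (1). From now on $\Pi_t=\mathbf M(\cdot\mid Y_{1:t})$ includes the latent variables. Put $I_t=m(Y_{1:t})/p_0(Y_{1:t})$. For any event $B$ determined by $Y_{1:t}$ and the unobserved variables, and for $t\le n$,
$$
E_0\big[\Pi_t(B);\,I_t\ge e^{-r}\big]\le e^r\,\mathbf M(B),\qquad E_0(-\log I_t)_+\le\rho_n+1. \tag{2}
$$
The first inequality is a change of measure, as in Barron, Schervish and Wasserman (1999). The second follows from $E_0I_t\le1$ and $\rho_t\le\rho_n$.

## 4. Proof of Theorem 1

The letters $C$ and $c$ denote positive constants that may change between occurrences, and $[K]=\{1,\dots,K\}$. Fix $t\le n$ and $\log n\le r\le n$. We first confine the latent path.

**Lemma 1.** *There are constants $C_1,C_2$ such that, with $K=\lceil C_1r\rceil$ and $T=\lceil C_2r\log n\rceil$, the event $\mathcal S_t=\{V_t\subset[K],\ T_t\le T\}$ satisfies $\mathbf M(\mathcal S_t^c)\le2e^{-3r}$.*

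*Proof.* By (F1),
$$
\mathbf M(V_t\not\subset[K])\le n\,E\sum_{j>K}\beta_j=n\Big(\frac\gamma{1+\gamma}\Big)^K,
$$
which is at most $e^{-3r}$ for large $C_1$. For each $j\le K$, generate in advance $n$ picks from $w_j$. The number of distinct picks is a sum of independent Bernoulli variables with means $\alpha/(\alpha+i-1)$, $i\le n$, and these sums are independent across $j$. Therefore $E[e^{T_t};V_t\subset[K]]\le e^{CK\log n}$. Markov's inequality gives the claim for large $C_2$. ∎

For later use, we carry out the square root argument for blocks and for killed chains. Let $S=S(\theta)\subset\mathbb N$ depend measurably on $\theta$, and let $p^S_\theta$ be the likelihood restricted to paths in $S$. Divide $Y_{1:t}$ into blocks of length $u$, plus an incomplete one. For each complete block define
$$
q_i(w)=\frac{p^S_\theta(Y_{1:(i-1)u},w)}{p^S_\theta(Y_{1:(i-1)u})},\qquad q_{0,i}(w)=p_0(w\mid Y_{1:(i-1)u}),
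$$
with $0/0=0$. Then $\int q_i\le1$. Set $D=\sum_ih(q_i,q_{0,i})$.

**Lemma 2.** *Under* (i), *there is a constant $C_3=C_3(\alpha,\gamma,A)$ such that*
$$
E_0\big[\Pi_t\{\mathcal S_t,\ V_t\subset S,\ D>C_3r\log^2n\};\ I_t\ge e^{-r}\big]\le e^{-r}.
$$

*Proof.* Over block $i$, the quantity $(p_\theta^S/p_0)^{1/2}$ is multiplied by a factor with conditional expectation $1-h(q_i,q_{0,i})$. Since $(1-x)e^x\le1$, successive conditioning yields
$$
E_0\big[(p^S_\theta/p_0)^{1/2}(Y_{1:t})\,e^{D}\big]\le1. \tag{3}
$$

Partition the parameter space into the cells $A_{\mathbf c}=\{\phi_j\in\Phi_{n,c_j},\ j\le K\}$. By independence and (i),
$$
\sum_{\mathbf c}\sqrt{\Pi(A_{\mathbf c})}\le n^{AK}. \tag{4}
$$
Let $U_\theta\le p_\theta^S$ be the likelihood restricted to paths in $S\cap[K]$ that use at most $T$ distinct transitions. These include all paths in $S$ arising on $\mathcal S_t$.

We dominate $U_\theta$ on each cell by rounding upwards, a usual bracketing device (see, e.g., Pham et al. (2026)). Let $\mathcal M$ be the set of $K\times K$ matrices with entries in $n^{-2}\mathbb Z\cap[0,1]$, at most $T$ of them nonzero, and row sums at most $1+1/n$. Given $\theta$ and one of the above paths, round up the $\pi_{jk}$ used by the path and set the others to zero. The result lies in $\mathcal M$, because a path uses fewer than $n$ transitions. Consequently, for $\theta\in A_{\mathbf c}$,
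$$
U_\theta(y)\le Q_{\mathbf c}(y):=\sum_{M\in\mathcal M}\sum_{z\in[K]^t}\prod_{v<t}M_{z_vz_{v+1}}\prod_{v\le t}\bar f_{n,c_{z_v}}(y_v),
$$
and
$$
\int Q_{\mathbf c}\le R:=e^2K(K^2n^2+1)^T .
$$

For $x>0$, put $\Lambda_{\mathbf c}=\int_{A_{\mathbf c}}1\{D>x\}(U_\theta/p_0)\,d\Pi$. Use $U_\theta\le(Q_{\mathbf c}\,p^S_\theta)^{1/2}$, the Cauchy–Schwarz inequality and (3) to obtain
$$
E_0\Lambda_{\mathbf c}^{1/2}\le\Big(E_0\sqrt{Q_{\mathbf c}/p_0}\Big)^{1/2}\Big(\int_{A_{\mathbf c}}E_0\big[1\{D>x\}\sqrt{p^S_\theta/p_0}\big]d\Pi\Big)^{1/2}\le R^{1/4}e^{-x/2}\sqrt{\Pi(A_{\mathbf c})}.
$$
A probability is at most its square root, so
$$
\Pi_t\{\mathcal S_t,\ V_t\subset S,\ D>x\}\le\sum_{\mathbf c}\sqrt{\Lambda_{\mathbf c}/I_t}.
$$
By (4), the expectation of this on $\{I_t\ge e^{-r}\}$ is at most $e^{r/2}R^{1/4}n^{AK}e^{-x/2}$. As $\log R\le Cr\log^2n$, we may take $x=C_3r\log^2n$. ∎

Now choose $t=n$, $u=1$ and $S=\mathbb N$, so that $D=D_n$. Lemmas 1 and 2 and (2) give
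$$
E_0\Pi_n\{D_n>C_3r\log^2n\}\le P_0(-\log I_n>r)+3e^{-r},\qquad\log n\le r\le n .
$$
We may assume $C_3\ge1$. The left-hand side then vanishes for $r>n$, because $D_n\le n$. Integrating in $r$ and using (2) proves Theorem 1.

Corollary 1 follows from the next lemma. In part (a), models with more than $n$ states can be ignored, again because $D_n\le n$.

**Lemma 3.** *In the setting of Corollary 1*(a), *$m(y_{1:n})\ge e^{-Cs(\vartheta)\log n}p_\vartheta(y_{1:n})$ for every $\vartheta$ with at most $n$ states. Under* (ii), *$\rho_n=O(\log n)$.*

*Proof.* Let $(a_1,\dots,a_s)$ be a probability vector, with $s\le n$, and let $w\sim\mathrm{GEM}(\alpha)$. Consider the cube on which
$$
w_l-(1-1/n)a_l\in[1/(4ns),\,1/(2ns)],\qquad l\le s.
$$
On it, $1-\sum_{l\le s}w_l\ge1/(2n)$, so the density of $(w_1,\dots,w_s)$ is at least $\alpha^s(2n)^{-\alpha}$. The cube thus has probability at least $e^{-Cs\log n}$.

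Suppose $\vartheta$ has $k\le n$ states. Apply this bound to $\beta$, with $\gamma$ in place of $\alpha$, to get $\beta_j\ge1/(2k)$ for $j\le k$. Apply it to each $w_j$, $j\le k$, with the nonzero entries of the $j$th row of $\vartheta$. The corresponding dishes are the required states with conditional probability at least $(2k)^{-s(\vartheta)}$. Hence, on an event of prior probability at least $e^{-Cs(\vartheta)\log n}$, every path satisfies
$$
P_\theta(z_{1:n})\ge P_\vartheta(z_{1:n})/(2ek).
$$

On a finite alphabet, a Dirichlet $H$ gives mass at least $n^{-C}$ to $\{\phi:f_\phi\ge(1-1/n)f\}$, uniformly in $f$. This proves the first assertion.

Under (ii), take $\vartheta$ to be the truth and require in addition that $\mathrm{KL}(f_{\phi_j^0},f_{\phi_j})\le2/n$ for $j\le k$. The divergence between the laws of $(Z_{1:n},Y_{1:n})$ is then at most $\log(2ek)+2$, and the same bound holds for $Y_{1:n}$. Jensen's inequality gives $\rho_n\le C\log n$. ∎

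## 5. Proof of Theorem 2

Fix $0<\delta<1/20$ and take $r=\log n\,(\log\log n)^{1/2}$. The numbers $K$ and $T$ of Lemma 1 are then bounded by powers of $\log n$.

We consider data from $P_0$ together with a draw from $\Pi_t$, for $n/2\le t\le n$. "With high probability" (w.h.p.) means with probability tending to one, uniformly in $t$. By Lemma 3 and (2), $I_t\ge e^{-r}$ w.h.p. Hence any event of $\mathbf M$-probability $O(e^{-2r})$ fails w.h.p. We call such events *negligible*.

We claim that, w.h.p.,
$$
\mathcal S_t\text{ holds},\qquad K_t\le K_*:=\frac{8r}{\log\log n}=o(\log n),\qquad\min_{j\in V_t}\beta_j\ge n^{-\delta}. \tag{5}
$$
The first part is Lemma 1. By (F1), the number of distinct dishes among the first $T$ tables is a sum of independent Bernoulli variables with total mean $O(\log T)$. It exceeds $K_*$ with probability at most $(C\log T/K_*)^{K_*}\le e^{-4r}$, which is negligible. Finally, given a seating with $T_t\le T$, (F2) shows that the last part fails with probability at most $T(T+\gamma)n^{-\delta}$.

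Traps need not be negligible. For instance, the path might enter a new group of states shortly before time $n$ and never leave it. Our next step excludes this by comparing such paths with paths that restart from $\beta$.

**Lemma 4.** *Let $b=\lfloor n^{1-4\delta}\rfloor$. Under $\Pi_n$, w.h.p. every state of $V_n$ has been visited by time $n-b$.*

*Proof.* Let $B$ be the event that $V_n\subset[K]$ and some state is first visited after time $n-b$. Let $\mathcal T$ be the set of integers $t$ with $n^{1-\delta}/2\le n-t\le n^{1-\delta}$.

*Step (1): an upper bound.* Norris, Peres and Zhai (2017) prove that a Markov chain on $k$ states first hits a given state at time $v$ with probability at most $k/v$. Apply this, given $\theta$ and $Z_{1:t}$, to the chain absorbed on leaving $[K]$. For $t\in\mathcal T$ we get $\Pi_t(B)\le CK^2n^{-3\delta}$. Since $E_0[I_n\Pi_n(B)\mid Y_{1:t}]\le I_t\Pi_t(B)$, w.h.p.
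$$
I_n\Pi_n(B)\le n^{-5\delta/2}I_t. \tag{6}
$$

*Step (2): restarted chains.* Define
$$
m_t(y_{1:n})=\int p^{[K]}_\theta(y_{1:t})\,p_\theta^{[K]}(y_{t+1:n})\,\Pi(d\theta).
$$
This is the marginal density, restricted to paths in $[K]$, when $Z_{t+1}$ is drawn afresh from $\beta$. Given $\beta$, a path has probability
$$
\beta_{z_1}\prod_j\frac{\prod_k(\alpha\beta_k)_{N_{jk}}}{(\alpha)_{N_j}},\qquad N_j=\sum_kN_{jk},
$$
where $(x)_i$ is the rising factorial. If $(z_t,z_{t+1})=(j,k)$, restarting at $t$ multiplies this probability by
$$
\frac{\beta_k(\alpha+N_j-1)}{\alpha\beta_k+N_{jk}-1}.
$$
Summed over the $N_{jk}$ occurrences of the transition, these factors total at most $(\alpha+n)\max(2,1/\alpha)$. There are at most $K^2$ distinct transitions, whence
$$
\sum_{t<n}m_t\le CnK^2\,m. \tag{7}
$$

*Step (3): the likelihood after a restart.* Fix $t\in\mathcal T$ and write $W=Y_{t+1:n}$. Apply Lemma 2 with $u=n-t$ and $S=\{j\le K:\beta_j\ge n^{-\delta}\}$. There are at least $n^\delta/2$ complete blocks. By (5), w.h.p. all but a vanishing fraction of them satisfy
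$$
h(q_i,q_{0,i})\le n^{-\delta/2}. \tag{8}
$$
Each $q_i$ is a mixture, with total weight at most one, of the killed likelihoods started at states of $S$. By the choice of $S$,
$$
p_\theta^{[K]}\ge n^{-\delta}q_i .
$$

Let $p_{0,x}$ be the density of a block when the true hidden chain starts at $x$. Then $q_{0,i}=\sum_x\mu_i(x)p_{0,x}$, where $\mu_i$ is the true filter at the start of block $i$. The filter gives weight less than $1/\log n$ to the actual hidden state with probability $O(1/\log n)$. Also, by geometric mixing, w.h.p. each true state starts a fraction of the blocks that is bounded below. Thus, w.h.p., for each $x$ there is a block $i$ that satisfies (8) and has $\mu_i(x)\ge1/\log n$.

For this block, the set $\{q_i<q_{0,i}/4\}$ has $q_{0,i}$-probability at most $8h(q_i,q_{0,i})$. Its $p_{0,x}$-probability is therefore at most $8n^{-\delta/2}\log n$. Off this set,
$$
p_\theta^{[K]}\ge n^{-\delta}p_{0,x}/(4\log n).
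$$
Markov's inequality also gives $p_0(W\mid Y_{1:t})\le p_{0,x}(W)\log n$ with $p_{0,x}$-probability at least $1-1/\log n$.

Given $Y_{1:t}$ and the draw from $\Pi_t$, the law of $W$ is a mixture of the $p_{0,x}$. It follows that, w.h.p., $V_t\subset[K]$ and
$$
\frac{p_\theta^{[K]}(W)}{p_0(W\mid Y_{1:t})}\ge\frac{n^{-\delta}}{4\log^2n}.
$$
By Fubini's theorem, w.h.p. over the data this event has $\Pi_t$-probability at least $1/2$. Integrating with respect to $\Pi_t$, we find that w.h.p.
$$
\frac{m_t(Y_{1:n})}{p_0(Y_{1:n})}\ge\frac{n^{-\delta}}{8\log^2n}\,I_t. \tag{9}
$$

*Step (4): summation.* The bounds are uniform in $t$, so w.h.p. both (6) and (9) hold for at least half of the $t\in\mathcal T$. Substituting them in (7) gives
$$
CnK^2I_n\ge c\,n^{1-\delta}\,\frac{n^{3\delta/2}}{\log^2n}\,I_n\Pi_n(B).
$$
Hence $\Pi_n(B)\le CK^2n^{-\delta/2}\log^2n\to0$. ∎

For the rest of the proof, $t=n$, $V=V_n$ and $\nu=\nu_\theta$. By (F3), given $\beta$, $Z_{1:n}$ and the data, we may write
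$$
\pi_{jk}=\frac{g_{jk}}{g_j},\qquad g_{jk}=G_{jk}+g'_{jk},\qquad g_j=\sum_kg_{jk},
$$
with independent gamma variables $G_{jk}$ and $g'_{jk}$ of shapes $N_{jk}$ and $\alpha\beta_k$. Shape zero means the value zero. For $l\notin V$, let $E(l)$ be the expected time that the chain started at $l$ takes to reach $V$. Let $\chi(l,k)$ be the probability that it enters $V$ at $k$.

**Lemma 5.** *W.h.p., $\sum_{j\in V}\sum_{l\notin V}g_{jl}E(l)\le n^\delta$.*

*Proof.* Put $g'_j=\sum_kg'_{jk}$. The inner sum equals $g'_jX_j$, where $X_j$ is the expected time to reach $V$ from the initial law $g'_{j\cdot}/g'_j\sim\mathrm{DP}(\alpha\beta)$.

Let $a_l$ be the probability of reaching $l\notin V$ before $V$ from this initial law. Each visit to $l$ is followed by a move to $V$ with probability $\pi_l(V)$, so
$$
X_j\le\sum_{l\notin V}\frac{a_l}{\pi_l(V)} .
$$
Given $\beta$ and $Z_{1:n}$, the variable $a_l$ is independent of $\pi_l$. Its mean is at most $\beta_l/\beta(V)$, because the walk first reaches $V\cup\{l\}$ through a fresh draw from $\beta$.

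Suppose $\beta(V)\ge\eta$, and put $s=\min(1,\alpha\eta)/2$. Since $\pi_l(V)\sim\mathrm{beta}(\alpha\beta(V),\alpha\beta(V^c))$, its moment of order $-s$ is bounded by a constant depending on $\eta$. Subadditivity and concavity of $x^s$ give
$$
E[X_j^s\mid\beta,Z_{1:n}]\le C_\eta\sum_{l\notin V}\beta_l^s. \tag{10}
$$
By (F2), both $1/\beta(V)$ and, for fixed $s$, the last sum are bounded in probability. Apply Markov's inequality, take a union bound over at most $K$ states, and let $\eta\downarrow0$ after $n\to\infty$. This shows that $\max_jX_j\le n^{\delta/2}$ w.h.p. The bound $\sum_{j\in V}g_j'\le n^{\delta/2}$ also holds w.h.p., and the lemma follows.

For $n=1$, (10) shows that the return time to $Z_1$ has finite mean a.s., which is the positive recurrence used in Section 2. ∎

The chain watched only on $V$ has transition probabilities $c_{jk}/g_j$, where
$$
c_{jk}=g_{jk}+\sum_{l\notin V}g_{jl}\chi(l,k),\qquad j,k\in V .
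$$
Set $u_j=\nu(j)/g_j$ and $\bar u=\max_{j\in V}u_j$. Stationarity and Lemma 5 give
$$
\sum_{j\in V}u_jc_{jk}=u_k\sum_{j\in V}c_{kj},\qquad\nu(V^c)\le\bar u\,n^\delta\quad\text{w.h.p.} \tag{11}
$$
Since $0\le c_{jk}-G_{jk}\le g'_j$, Chebyshev's and Markov's inequalities show that w.h.p.
$$
|c_{jk}-N_{jk}|\le n^\delta\big(\sqrt{N_{jk}}+1\big)\qquad\text{for all }j,k\in V. \tag{12}
$$
The following lemma shows that no visited state has much more stationary mass than its frequency in the sample would suggest.

**Lemma 6.** *W.h.p., $\bar u\le n^{-1+6\delta}$.*

*Proof.* For nonnegative weights $a=(a_{jk})$ on $V$, let $\tau_j(a)$ be the total weight of the spanning trees directed towards $j$. Let $L(a)=\mathrm{diag}(a\mathbf 1)-a$. We use three forms of the matrix-tree theorem (see Chebotarev and Agaev (2002)):

- The vector $(\tau_j(a))_j$ solves the balance equations in (11), with $a$ in place of $c$.
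- The sum $\sum_j\tau_j(a)$ is the product of the eigenvalues of $L(a)$ on $\mathbb R^V/\mathbb R\mathbf 1$.
- The determinant $\det(\alpha I+L(a))$ is a sum over rooted forests, and so is increasing in $a$.

In particular, $u_j$ is proportional to $\tau_j(c)$. Write $\tau=\tau_{Z_n}(N)$, which is positive.

*Step (1): all roots.* Condition on $\beta$, the path and the rows outside $V$. The rows of $c$ are then independent, and $Ec=N+\alpha\mathbf 1\beta'$ for a probability row vector $\beta'$ on $V$. A tree uses at most one entry from each row, so
$$
E\sum_j\tau_j(c)=\sum_j\tau_j(N+\alpha\mathbf 1\beta')=\alpha^{-1}\det(\alpha I+L(N)).
$$

Obtain $N'$ from $N$ by adding a transition from $Z_n$ to $Z_1$. Its row and column sums agree, so $\tau_j(N')=\tau_{Z_n}(N')=\tau$ for all $j$. Also, $L(N')$ restricts to an operator $L'$ on $\mathbf 1^\perp$ with determinant $K_n\tau$. The last display is thus at most $K_n\tau\det(I+\alpha L'^{-1})$.

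The symmetric part of $L'$ dominates $L_*/2$, where $L_*$ is the Laplacian of an undirected spanning tree of the graph traced by the path. The ordered singular values of a matrix dominate the ordered eigenvalues of its symmetric part (Bhatia (1997), Proposition III.5.1). Weyl's majorant theorem (ibid., Theorem II.3.6) therefore gives
$$
\det(I+\alpha L'^{-1})\le\prod_{\lambda}\Big(1+\frac{2\alpha}\lambda\Big)=\frac{\det(2\alpha I+L_*)}{2\alpha K_n}\le\frac{(2\alpha+2)^{K_n}}{2\alpha K_n}.
$$
Here $\lambda$ runs over the nonzero eigenvalues of $L_*$, whose product is $K_n$. The last step uses Hadamard's inequality and the fact that the mean degree of a tree is less than two. Hence, w.h.p.,
$$
\sum_j\tau_j(c)\le n^{\delta/4}C^{K_n}\tau. \tag{13}
$$

*Step (2): one frequently visited root.* By Lemma 4, w.h.p. the last $b$ transitions lie on a closed walk through $Z_n$. The communicating class of $Z_n$ under $N$ then contains a state $j^*$ with $N_{j^*}\ge b/K_n$.

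The vector $(\tau_j(N))$ is supported on this class, and the transitions within the class form a single walk. Across any cut of the class, the number of transitions in each direction is at least one, and the two numbers differ by at most one. Order the states by $\tau_j(N)$ and equate the flows across successive cuts. Consecutive values then differ by a factor of at most two, so
$$
\tau_{j^*}(N)\ge2^{-K_n}\tau.
$$

Let $\omega_{jk}$ be the probability that the edge $(j,k)$ belongs to a tree rooted at $j^*$, sampled proportionally to its $N$-weight. Then $\sum\omega_{jk}=K_n-1$, and Jensen's inequality gives
$$
\tau_{j^*}(c)\ge\tau_{j^*}(G)\ge\tau_{j^*}(N)\prod_{\omega_{jk}>0}(G_{jk}/N_{jk})^{\omega_{jk}}.
$$
For $N_{jk}\ge1$ we have $E(G_{jk}/N_{jk})^{-1/2}\le2$. By independence and Jensen's inequality, the product has moment of order $-1/2$ at most $2^{K_n}$. Hence, w.h.p.,
$$
\tau_{j^*}(c)\ge n^{-\delta/4}8^{-K_n}\tau. \tag{14}
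$$

Since $K_n=o(\log n)$ by (5), inequalities (13) and (14) imply $\bar u\le n^\delta u_{j^*}$. Finally, w.h.p.
$$
u_{j^*}\le1/g_{j^*}\le2/N_{j^*}\le2K_n/b,
$$
which gives the stated bound. ∎

It remains to express stationary expectations as sums along the sample. This takes three steps.

*Step (1): a finite class of test functions.* By (i), the cells $\Phi_{n,c}$ of probability less than $e^{-8r}$ have total probability at most $e^{-4r}n^A$. It is thus negligible that one of $\phi_1,\dots,\phi_K$ falls in such a cell. Choose one density from each of the other cells, of which there are at most $e^{8r}$. Two densities in the same cell are within $2/n$ in $L_1$.

Let $\mathcal Q$ consist of the functions
$$
\sum_{j\in[K]^\ell}a_j\,f_{j_1}\otimes\dots\otimes f_{j_\ell},
$$
where $f_1,\dots,f_K$ are among the chosen densities and $a_j\in n^{-1}\mathbb Z\cap[0,1]$. Then $\log|\mathcal Q|$ is bounded by a power of $\log n$. W.h.p., $p^{(\ell)}_\theta$ is within
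$$
\ell\,\nu(V^c)+(K^\ell+2\ell)/n=o(n^{-1/2})
$$
of $\mathcal Q$ in $L_1$, by (11) and Lemma 6.

Let $\Psi$ be the set of functions $\mathrm{sign}(q-p_0^{(\ell)})$, $q\in\mathcal Q$, each centred under $p_0^{(\ell)}$. Put $\psi_\theta(j)=E_\theta[\psi(Y_{1:\ell})\mid Z_1=j]$. We conclude that, w.h.p.,
$$
\|p_\theta^{(\ell)}-p_0^{(\ell)}\|_1\le\max_{\psi\in\Psi}\Big|\sum_j\nu(j)\psi_\theta(j)\Big|+o(n^{-1/2}). \tag{15}
$$

*Step (2): sums along the path.* Below, $t$ ranges over $[n-\ell+1]$, and $\psi_t=\psi(Y_{t:t+\ell-1})$. Under $\mathbf M$, for fixed $S\subset[K]$, the variables $1\{Z_t\in S\}(\psi_\theta(Z_t)-\psi_t)$ are bounded martingale differences along each residue class modulo $\ell$. By Azuma's inequality, it is negligible that their sum exceeds $n^{1/2+\delta}$ in absolute value for some $S\subset[K]$ and $\psi\in\Psi$.

Under $P_0$, the same decomposition and the Poisson equation for the true finite chain give
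$$
P_0\Big(\Big|\sum_{t\in\mathcal I}\psi_t\Big|>n^\delta|\mathcal I|^{1/2}\Big)\le Ce^{-cn^{2\delta}}
$$
for each interval $\mathcal I$. So w.h.p. this event occurs for no interval and no $\psi\in\Psi$.

If the path leaves $S$ exactly $n_S$ times, then $\{t:Z_t\in S\}$ is a union of at most $n_S+1$ intervals. By the Cauchy–Schwarz inequality, w.h.p.,
$$
\Big|\sum_{t:Z_t\in S}\psi_\theta(Z_t)\Big|\le2n^{1/2+\delta}\sqrt{n_S+1}\qquad\text{for all }S\subset[K],\ \psi\in\Psi. \tag{16}
$$

*Step (3): summation by parts.* Order the states of $V$ so that $u_{(1)}\ge\dots\ge u_{(K_n)}$, and set $u_{(K_n+1)}=0$. Let $S_i$ consist of the first $i$ states, and write $n_i=n_{S_i}$. By (11), the flows into and out of $S_i$ are equal, so
$$
u_{(i)}\,c(S_i,V\setminus S_i)\le u_{(i+1)}\,c(V\setminus S_i,S_i),
$$
where $c(S,S')=\sum_{j\in S,k\in S'}c_{jk}$. The path enters $S_i$ at most $n_i+1$ times. Hence (12) gives
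$$
(u_{(i)}-u_{(i+1)})\,n_i\le C\bar uK^2n^\delta\sqrt{n_i+1}.
$$
Using $u_{(i)}-u_{(i+1)}\le\bar u$ when $n_i=0$, we obtain in all cases
$$
(u_{(i)}-u_{(i+1)})\sqrt{n_i+1}\le C\bar uK^2n^\delta. \tag{17}
$$

Now $\nu(j)=u_jg_j$ on $V$, and (12) bounds $\sum_{j\in V}|g_j-N_j|$ by $CK^2n^{1/2+\delta}$. Together with (11), this yields
$$
\sum_j\nu(j)\psi_\theta(j)=\sum_{i=1}^{K_n}(u_{(i)}-u_{(i+1)})\sum_{t:Z_t\in S_i}\psi_\theta(Z_t)+O\big(\bar uK^2n^{1/2+\delta}\big).
$$
By (16), (17) and Lemma 6, w.h.p. the right-hand side is at most
$$
C\bar uK^3n^{1/2+2\delta}=o(n^{-1/2+9\delta})
$$
in absolute value, uniformly in $\psi\in\Psi$. Inserting this in (15) and choosing $9\delta<\epsilon$ proves Theorem 2. ∎

## References

Barron, A., Schervish, M.J. and Wasserman, L. (1999). The consistency of posterior distributions in nonparametric problems. *Ann. Statist.* **27** 536–561.

Beal, M.J., Ghahramani, Z. and Rasmussen, C.E. (2002). The infinite hidden Markov model. *Advances in Neural Information Processing Systems* **14** 577–584.

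Bhatia, R. (1997). *Matrix Analysis*. New York: Springer.

Chebotarev, P. and Agaev, R. (2002). Forest matrices around the Laplacian matrix. *Linear Algebra Appl.* **356** 253–274.

Chen, Y., Fuh, C.-D. and Kao, C.-L.M. (2024). Determine the number of states in hidden Markov models via marginal likelihood. arXiv:2405.12343.

Csiszár, I. and Shields, P.C. (1996). Redundancy rates for renewal and other processes. *IEEE Trans. Inform. Theory* **42** 2065–2072.

De Blasi, P., James, L.F. and Lau, J.W. (2010). Bayesian nonparametric estimation and consistency of mixed multinomial logit choice models. *Bernoulli* **16** 679–704.

Fox, E.B., Sudderth, E.B., Jordan, M.I. and Willsky, A.S. (2011). A sticky HDP-HMM with application to speaker diarization. *Ann. Appl. Statist.* **5** 1020–1056.

Gassiat, E. and Rousseau, J. (2014). About the posterior distribution in hidden Markov models with unknown number of states. *Bernoulli* **20** 2039–2075.

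Nguyen, X. (2016). Borrowing strength in hierarchical Bayes: Posterior concentration of the Dirichlet base measure. *Bernoulli* **22** 1535–1571.

Norris, J., Peres, Y. and Zhai, A. (2017). Surprise probabilities in Markov chains. *Combin. Probab. Comput.* **26** 603–627.

Pham, T., Le, D., Rinaldo, A. and Ho, N. (2026). The statistical geometry of latent recovery in hidden Markov models. arXiv:2611.00680.

Sethuraman, J. (1994). A constructive definition of Dirichlet priors. *Statist. Sinica* **4** 639–650.

Teh, Y.W., Jordan, M.I., Beal, M.J. and Blei, D.M. (2006). Hierarchical Dirichlet processes. *J. Amer. Statist. Assoc.* **101** 1566–1581.

Van Gael, J., Saatci, Y., Teh, Y.W. and Ghahramani, Z. (2008). Beam sampling for the infinite hidden Markov model. *Proc. 25th International Conference on Machine Learning* 1088–1095.

Vernet, E. (2015). Non parametric hidden Markov models with finite state space: Posterior concentration rates. arXiv:1511.08624.

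Walker, S.G. (2004). New approaches to Bayesian consistency. *Ann. Statist.* **32** 2028–2043.
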